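\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\MM{\mathcal{M}}
\newcommand\NN{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The Nonlinear Schr\"odinger Equation on the Interval: Optimal Dirichlet Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the nonlinear Schr\"odinger equation on $0<x<L$, with prescribed initial value $q_0(x)$ and Dirichlet values $g_0(t)$, $f_0(t)$ of arbitrary size. We prove that the defocusing problem has a global solution of finite energy \emph{if and only if} the linear problem with the same data has one, and we express this as an explicit condition on $g_0$ and $f_0$. In the focusing case the same condition is necessary, and it is sufficient for as long as the mass stays bounded. For Dirichlet data in $H^r$, $r>1/2$, we represent the solution by the Riemann--Hilbert problem of Fokas and Its, with no hypothesis on the zeros of the spectral functions. Finally, for Dirichlet data in $H^r$, $3/4\le r<1$, we show that the condition holds for all $L$ outside a null set of Hausdorff dimension at most $5/2-2r$. Both this dimension and the exponent $3/4$ are sharp. The earlier finite energy theory required Dirichlet data in $H^1$.
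\end{abstract}

\section{Introduction}

We study the following problem for the nonlinear Schr\"odinger (NLS) equation:
\begin{gather*}
iq_t+q_{xx}-2\lambda|q|^2q=0,\qquad \lambda=\pm1,\quad 0<x<L,\quad 0<t<T,\\
q(x,0)=q_0(x),\qquad q(0,t)=g_0(t),\qquad q(L,t)=f_0(t). \tag{1.1}
\end{gather*}
A \emph{finite energy solution} is an element of
\[
X_T=C([0,T];H^1(0,L))
\]
which takes these data and satisfies the equation in the sense of distributions. We assume only what this definition forces: $q_0\in H^1(0,L)$, the functions $g_0,f_0$ are continuous on $[0,T]$, and $q_0(0)=g_0(0)$, $q_0(L)=f_0(0)$.

Fokas and Its \cite{FI} expressed the solution for smooth data through a Riemann--Hilbert (RH) problem. Their result assumes that suitable Neumann values $g_1=q_x(0,\cdot)$ and $f_1=q_x(L,\cdot)$ exist on all of $[0,T]$, and that the zeros of the spectral functions are generic. Bona, Sun and Zhang \cite{BSZ} proved that a finite energy solution exists when $\lambda=1$ and $g_0,f_0\in H^1(0,T)$. Here we determine exactly which data give such a solution. We proceed in three steps.

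\paragraph{Step 1: A necessary and sufficient condition for existence.} Put
\[
k_n=\frac{n\pi}{L},\qquad
\Gamma_n(t)=\int_0^t e^{ik_n^2\tau}\,d\big[g_0(\tau)-(-1)^nf_0(\tau)\big],\qquad n\ge1, \tag{1.2}
\]
where the integral is defined by integration by parts. We call the following the \emph{solvability condition}:
\[
t\mapsto\{\Gamma_n(t)\}_{n\ge1}\ \text{ is a continuous map of $[0,T]$ into $\ell^2$}. \tag{1.3}
\]
For $\lambda=1$ we prove that (1.1) has a finite energy solution if and only if (1.3) holds (Theorem 3.1). There is no restriction on $T$ or on the size of the data. Some data satisfying (1.3) lie in no space $H^r(0,T)$ with $r>1/4$. For $\lambda=-1$ the condition is still necessary, and it gives a solution which continues for as long as its $L^2$ norm is bounded.

\paragraph{Step 2: A RH formulation without assumptions on the zeros.} Let $q$ be a finite energy solution, of either sign, with $g_0,f_0\in H^r(0,T)$ for some $r>1/2$. We show that its Neumann values belong to $L^2(0,T)$, that the global relation holds, and that $q$ is recovered from a RH problem without poles and with explicit $(x,t)$ dependence (Theorem 4.1).

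\paragraph{Step 3: The analysis of the solvability condition.} Fix $g_0,f_0\in H^r(0,T)$, $3/4\le r<1$. We prove that the lengths $L$ for which (1.3) fails form a set of zero $(5/2-2r)$-dimensional Hausdorff measure (Theorem 5.1). Thus, for almost every $L$, the defocusing problem is globally solvable with data in $H^{3/4}$, which is the regularity natural for the half-line. Neither $5/2-2r$ nor $3/4$ can be lowered.

\medskip
The main difficulty lies in Step 1. Condition (1.3) says that the \emph{linear} problem has a solution $z\in X_T$, and we write $q=z+v$. The energy of $v$ changes at a rate whose leading term is $4\re\int|v|^2v\,\bar z_t\,dx$, and $z_t$ is only in $H^{-1}(0,L)$. If the energy has size $Y^2$, a direct estimate of this term gives $Y^{7/3}$, which does not exclude blow-up. We therefore split $z$, according to its frequency in $t$, into a boundary layer, waves slower than $Y$, and waves faster than $Y$. The first part is controlled by a singular weight in the momentum identity, and the second by the Neumann values of $v$. The third requires a correction of the energy and two bilinear estimates. Each part then contributes at most $Y^2$.

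Step 3 rests on the observation that $\Gamma_n(t)$ is a partial Fourier integral evaluated at $k_n^2$. An average over $L$ turns the sum over $n$ into an integral, to which the Carleson--Hunt theorem applies.

\paragraph{Organization and Notation.} Step 1 occupies Sections 2 and 3. Steps 2 and 3 occupy Sections 4 and 5. Earlier work is discussed in Section 6.

We write $\|\cdot\|_p$ for the norm of $L^p(0,L)$. An integral without limits or a differential is taken over $0<x<L$. For $u\in H^1(0,L)$, the affine function with the same endpoint values as $u$ is denoted by $\langle u\rangle$.

\section{The Linear Problem}

\subsection{The Solvability Condition}

The map $u\mapsto\{k_n\int u\sin k_nx\}$ is an isomorphism of $H_0^1(0,L)$ onto $\ell^2$. Moreover, for $u\in H^1(0,L)$,
\[
k_n\int\langle u\rangle\sin k_nx=u(0)-(-1)^nu(L). \tag{2.1}
\]

\noindent{\bf Proposition 2.1.} {\it The equation $iz_t+z_{xx}=0$ with data $q_0,g_0,f_0$ has a solution in $X_T$ if and only if (1.3) holds. The solution is unique.}

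\medskip\noindent{\bf Proof.}
The function $\langle z\rangle$ is determined by the Dirichlet data. Put
\[
c_n=k_n\int(z-\langle z\rangle)\sin k_nx,\qquad h_n=g_0-(-1)^nf_0 .
\]
Then $z\in X_T$ exactly when $\{c_n\}\in C([0,T];\ell^2)$. By (2.1), the equation is equivalent to $i(c_n+h_n)'=k_n^2c_n$ for all $n$, that is, to
\[
c_n(t)=e^{-ik_n^2t}\big(c_n(0)-\Gamma_n(t)\big).
\]
The compatibility conditions give $\{c_n(0)\}\in\ell^2$, and the result follows. \hfill{\bf QED}

\medskip\noindent{\bf Remark 2.1.}
The series $z=\sum_{j\ge1}j^{-2}2^{-j/2}\exp(i4^jt-2^jx)$ converges absolutely in $X_T$ and solves the linear equation, so its traces satisfy (1.3). If $\chi\in C_c^\infty(0,T)$ has nonzero mean, the Fourier transform of $\chi\,z(0,\cdot)$ at $4^j$ has the exact order $j^{-2}4^{-j/4}$. Hence $z(0,\cdot)\notin H^r(0,T)$ for $r>1/4$.

\medskip\noindent{\bf Proposition 2.2.} {\it Let $I=[t_0,t_0+\delta]$ with $\delta\le1$, and let $N\in C(I;H^1(0,L))$. For each initial value $v(t_0)\in H_0^1$, the equation $iv_t+v_{xx}=N$ has a unique solution in $C(I;H_0^1)$, and}
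\[
\sup_I\|v_x\|_2\le\|v_x(t_0)\|_2+C_L\sqrt\delta\,\sup_I\|N\|_{H^1}.
\]

\noindent{\bf Proof.}
The Dirichlet evolution preserves the norm $\|v_x\|_2$ on $H_0^1$. This handles the initial value and the source $N-\langle N\rangle$. By (2.1), the source $\langle N\rangle$ contributes to $k_n\int v\sin k_nx$ the amount
\[
-i\int_{t_0}^te^{ik_n^2(\tau-t)}\big[N(0,\tau)-(-1)^nN(L,\tau)\big]d\tau .
\]
The functions $e^{ik_n^2\tau}$ are orthogonal on every interval of length $2L^2/\pi$. Bessel's inequality therefore gives the bound, and also continuity in $t$ with values in $\ell^2$. \hfill{\bf QED}

\subsection{Extension in Time}

Let $z\in X_T$ solve the linear equation. Extend $z(\cdot,T)$ to a function $\phi\in H^1(\R)$ with support in $[-1,L+1]$, with mean zero, and with $\|\phi\|_{H^1}\le C_L\|z\|_{X_T}$. For $t>T$ define $z$ to be the restriction of $e^{i(t-T)\partial_x^2}\phi$ to $(0,L)$. Proceed in the same way for $t<0$.

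Plancherel's theorem in $t$ gives the smoothing estimate (cf.\ \cite{KPV})
\[
\sup_x\int_\R|\partial_x^je^{it\partial_x^2}\phi|^2dt\le C\int_\R|\xi|^{2j-1}|\hat\phi(\xi)|^2d\xi,\qquad j=0,1.
\]
The right side is finite also for $j=0$, because $\hat\phi(\xi)=O(\xi)$. The same computation shows that $e^{it\partial_x^2}\phi$ belongs to $H^{3/4}(\R)$ in $t$ for every fixed $x$.

The extended function solves the linear equation on $(0,L)\times\R$, is continuous with values in $H^1$, and satisfies
\[
\|z\|_{L^\infty(\R;H^1)}+\|z\|_{L^2(\R;H^1)}\le Z,\qquad Z=C_{L,T}\|z\|_{X_T}. \tag{2.2}
\]
Write $z(x,t)=\int_\R e^{-i\omega t}\hat z(x,\omega)\,d\omega$. Then $\hat z_{xx}+\omega\hat z=0$ for almost every $\omega$, and consequently
\[
\sup_x\big(|\hat z_x|^2+(1+|\omega|)|\hat z|^2\big)\le C_L\|\hat z(\cdot,\omega)\|_{H^1}^2,\qquad \omega\ge-2, \tag{2.3}
\]
\[
\hat z(x)=\frac{\sinh\kappa(L-x)}{\sinh\kappa L}\,\hat z(0)+\frac{\sinh\kappa x}{\sinh\kappa L}\,\hat z(L),\qquad \omega=-\kappa^2<0. \tag{2.4}
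\]
For bounded $\omega$, (2.3) follows from the embedding $H^2\subset C^1$. For $\omega=k^2$ with $k\ge2/L$, write $\hat z=a_+e^{ikx}+a_-e^{-ikx}$ and use
\[
\|\hat z_x\|_2^2\ge k^2(L-1/k)(|a_+|^2+|a_-|^2).
\]

Fix an even $\eta\in C_c^\infty(-2,2)$ which equals $1$ on $[-1,1]$, and define $z^\epsilon$ by $\hat z^\epsilon=\eta(\epsilon\omega)\hat z$. These are smooth solutions of the linear equation, and they tend to $z$ in $X_T$. They satisfy (2.2) uniformly in $\epsilon$, after an increase of the constant. A solution whose transform has bounded support in $\omega$ will be called \emph{band limited}.

\subsection{The Decomposition}

Here and in Section 3, the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $L$ and $Z$. Put
\[
w(x)=x^{-1/2}+(L-x)^{-1/2}.
\]

\noindent{\bf Proposition 2.3.} {\it Let $z$ be a band limited solution satisfying (2.2), and let $\Lambda\ge1$. Then $z=z^e+z^l+z^h$, where the three terms are smooth solutions of the linear equation and}
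\begin{gather*}
|z^e_x(x,t)|\lesssim w(x), \tag{2.5}\\
\sup_t\|z^l\|_{H^1}\lesssim\log(2\Lambda),\qquad \sup_x\|z^l_t\|_{L^2(\R)}\lesssim\Lambda, \tag{2.6}\\
\sup_t\big(\|z^h\|_\infty+\|z^h_x\|_1\big)+\sup_x\|z^h_x\|_{L^2(\R)}\lesssim1, \tag{2.7}\\
\|z^h\|_{L^2(\R;L^\infty(0,L))}\lesssim\Lambda^{-3/4}. \tag{2.8}
\end{gather*}

\noindent{\bf Proof.}
Let $\psi(\omega)=\eta(\omega)-\eta(4\omega)$. Define $z_1$ by the multiplier $\eta(\omega)$. For $\xi=2,4,8,\dots$, define $z_\xi^\pm$ by the multiplier $\psi(\omega/\xi^2)$ restricted to $\pm\omega>0$. Set
\[
z^e=\sum_\xi z_\xi^-,\qquad z^l=z_1+\sum_{\xi\le\Lambda}z_\xi^+,\qquad z^h=\sum_{\xi>\Lambda}z_\xi^+ .
\]
The sums are finite. Each piece is the convolution in $t$ of $z$ with a kernel of bounded $L^1$ norm, so it is bounded in $L^\infty(\R;H^1)$. This gives the first bound in (2.6). The second bound in (2.6) and the last bound in (2.7) follow from (2.3) and Plancherel's theorem.

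Let $y=\partial_xz_\xi^\pm$. Then $\|y\|_2\lesssim1$ and $\|y_{xx}\|_2=\|y_t\|_2\lesssim\xi^2$. Interpolation gives $\|y\|_\infty\lesssim\xi^{1/2}$ and $\|y_x\|_\infty\lesssim\xi^{3/2}$. These bounds remain true when $\psi(\omega)$ is replaced by $\psi(\omega)/\omega$. Since $\hat z=-\hat z_{xx}/\omega$, it follows that $\|z_\xi^\pm\|_\infty\lesssim\xi^{-1/2}$. Hence $\|z^h\|_\infty\lesssim1$.

The transform of $y=\partial_xz_\xi^-$ also satisfies (2.4). The first quotient there equals
\[
e^{-\kappa x}\,\frac{1-e^{-2\kappa(L-x)}}{1-e^{-2\kappa L}}.
\]
As a function of $\omega/\xi^2\in[-4,-1/8]$, it is $O(e^{-c\xi x})$ together with two derivatives, for some $c>0$. After a smooth cutoff to this range, its convolution kernel therefore has $L^1$ norm $O(e^{-c\xi x})$. The second quotient is symmetric. Thus
\[
\sum_\xi|\partial_xz_\xi^-|\lesssim\sum_\xi\xi^{1/2}\big(e^{-c\xi x}+e^{-c\xi(L-x)}\big)\lesssim w(x),
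\]
which proves (2.5). The multiplier of $z^h+\sum_{\xi>\Lambda}z_\xi^-$ is $1$ minus a dilate of $\eta$, so this function is bounded in $L^\infty(\R;H^1)$. Since $w$ is integrable, $\|z^h_x\|_1\lesssim1$, and (2.7) is proved.

Finally, by (2.3),
\[
z_\xi^+=\sum_\pm\int_0^\infty e^{-i\omega t\pm i\sqrt\omega\,x}\,\psi(\omega/\xi^2)\,a_\pm(\omega)\,d\omega,\qquad
\|a_\pm\|_{L^2(\xi^2/4,\,2\xi^2)}\lesssim\xi^{-1}.
\]
Consider either integral as an operator from $L^2$ to $L^2(\R;L^\infty(0,L))$. By the $TT^*$ argument and Young's inequality, the square of its norm is at most $\int_\R\sup_{|x|\le L}|K(x,t)|\,dt$, where
\[
K(x,t)=\int_0^\infty e^{ikx-ik^2t}\,\psi(k^2/\xi^2)^2\,2k\,dk .
\]
Van der Corput's lemma gives $|K|\lesssim\xi|t|^{-1/2}$. If $|t|\ge2L/\xi$, the derivative of the phase has modulus at least $\xi|t|/2$, and two integrations by parts give $|K|\lesssim(\xi t)^{-2}$. So the norm is $O(\xi^{1/4})$, and $\|z^+_\xi\|_{L^2L^\infty}\lesssim\xi^{-3/4}$. Summation over $\xi>\Lambda$ gives (2.8). \hfill{\bf QED}

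\section{Existence Under the Solvability Condition}

{\bf Theorem 3.1.} {\it Let $L,T>0$, and let $q_0\in H^1(0,L)$ and $g_0,f_0\in C[0,T]$ be compatible.
\begin{itemize}
\item[(i)] For $\lambda=\pm1$, problem (1.1) has at most one solution in $X_T$. If it has one, then (1.3) holds.
\item[(ii)] If $\lambda=1$ and (1.3) holds, then (1.1) has a solution in $X_T$. The map which sends a linear solution to the nonlinear solution with the same data is a bijection between the two sets of solutions in $X_T$. This map and its inverse are Lipschitz on bounded sets.
\item[(iii)] If $\lambda=-1$ and (1.3) holds, then either (1.1) has a solution in $X_T$, or it has a finite energy solution on an interval $[0,T^*)$, $0<T^*\le T$, on which $\|q(t)\|_2$ is unbounded.
\end{itemize}}

\noindent{\bf Proof of (i), and the local theory.}

Let $q\in X_T$ solve (1.1). Since $H^1(0,L)$ is an algebra, Proposition 2.2 applies to $N=2\lambda|q|^2q$ with $v(0)=0$. Then $z=q-v\in X_T$ solves the linear problem with the same data, and (1.3) follows from Proposition 2.1. This argument also shows that the map $q\mapsto z$ is Lipschitz on bounded sets.

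Now assume (1.3), and let $z$ be the linear solution. Problem (1.1) is equivalent to
\[
iv_t+v_{xx}=2\lambda|z+v|^2(z+v),\qquad v(0)=0,\qquad v\in C([0,T];H_0^1), \tag{3.1}
\]
with $q=z+v$. By Proposition 2.2 and the contraction principle, this equation can be solved uniquely from any time $t_0$, for a time that depends only on $L$, $Z$ and $\|v(t_0)\|_{H^1}$. This proves uniqueness, and it shows that the solution continues while its $H^1$ norm is bounded.

Applying Proposition 2.2 to differences on consecutive short intervals, we also obtain
\[
\|v-\tilde v\|_{X_{T'}}\le C\|z-\tilde z\|_{X_{T'}} \tag{3.2}
\]
for two solutions on $[0,T']$. Here $C$ depends only on $L$, $T$ and the norms of $z,\tilde z,v,\tilde v$ in $X_{T'}$.

To prove (ii), it suffices to bound $\|v\|_{H^1}$ in terms of $L,T,Z$ when $z$ is band limited. Indeed, the solutions $v^\epsilon$ associated with $z^\epsilon$ then exist on $[0,T]$. By (3.2) they converge in $X_T$ to a solution of (3.1). The limit obeys the same bound, so (3.2) gives the Lipschitz property as well.

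\medskip\noindent{\bf The basic identities.}

Let $z$ be band limited. On a compact interval of existence, $v$ is bounded and $\|v(h)\|_2\le Ch$. Gronwall's inequality in $L^2$ then gives $\|v(t+h)-v(t)\|_2\le Ch$. Hence $v_t\in L^\infty L^2$ and $v\in L^\infty H^2$. We use this regularity only to justify the computations below.

If $iu_t+u_{xx}=N$, then $\rho_u=|u|^2$ and $p_u=\im(\bar uu_x)$ satisfy
\begin{align*}
\partial_t\rho_u&=-2\partial_xp_u+2\im(\bar uN), \tag{3.3}\\
\partial_tp_u&=-\partial_x\big(2|u_x|^2-\tfrac12\partial_x^2\rho_u+\re(\bar uN)\big)+2\re(\bar u_xN). \tag{3.4}
\end{align*}
Also, $\frac d{dt}\|v_x\|_2^2=-4\lambda\re\int|q|^2q\,\bar v_t$. It follows that
\[
\E=\|v_x\|_2^2+\lambda\int(|q|^4-|z|^4)\quad\text{satisfies}\quad
\E'=4\lambda\re\int(|q|^2q-|z|^2z)\,\bar z_t . \tag{3.5}
\]

Until the proof of (iii), let $\lambda=1$. Write $\rho=\rho_v$, $p=p_v$, $\MM=\int\rho$, and
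\[
N=2|q|^2q=2|v|^2v+F,\qquad |F|\lesssim1+|v|^2 .
\]
Since $v$ vanishes at both ends, (3.4) gives, for a real weight $m(x,t)$,
\begin{align*}
\frac d{dt}\int mp+\big[m|v_x|^2\big]_0^L
=\int\Big\{&m_tp+m_x\big(2|v_x|^2+\rho^2+\re(\bar vF)\big)\\
&+\tfrac12m_{xx}\rho_x+2m\re(\bar v_xF)\Big\}. \tag{3.6}
\end{align*}

Let $I=[t_0,t_1]$ be an interval of existence, of length at most $\delta\le1$. Put
\[
Y^2=1+\sup_I\big(\|v_x\|_2^2+\|v\|_4^4\big),\qquad U^2=\delta Y^2+Y^{3/2}.
\]
H\"older's inequality and $\|v\|_\infty^3\le3\int|v|^2|v_x|$ show that, on $I$,
\[
\MM+\|F\|_2\lesssim Y,\qquad \|v\|_\infty\lesssim Y^{2/3},\qquad \|p\|_1+\|vF\|_1+\|v\|_3^3\lesssim Y^{3/2}. \tag{3.7}
\]
We apply Proposition 2.3 with $\Lambda=Y$. Double integrals are taken over $(0,L)\times I$. We claim that
\begin{gather*}
\int_I\big(|v_x(0,t)|^2+|v_x(L,t)|^2\big)dt\lesssim U^2, \tag{3.8}\\
\iint w\,\big(|v_x|^2+\rho^2\big)\lesssim U^2, \tag{3.9}\\
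\iint\rho_x^2\lesssim YU^2, \tag{3.10}\\
\iint\rho\,|z^h_x|^2\lesssim Y. \tag{3.11}
\end{gather*}

\noindent{\bf Proof of (3.8) and (3.9).}

For (3.8), take $m=x-L/2$ in (3.6), integrate over $I$, and use (3.7).

Next take $m=2y^{1/2}$, where $y=x+\epsilon$ and $0<\epsilon<1$. Since $v(0,t)=0$, integration by parts gives
\[
\int y^{-5/2}\rho\le\frac43\int y^{-3/2}|v||v_x|,\qquad\text{hence}\qquad
\int y^{-5/2}\rho\le\frac{16}9\int y^{-1/2}|v_x|^2 .
\]
Therefore
\[
\frac12\int|m_{xx}\rho_x|\le\frac12\int y^{-3/2}|v||v_x|\le\frac23\int y^{-1/2}|v_x|^2 .
\]
This term is absorbed by $2\int m_x|v_x|^2$. Moreover $|vF|\le\frac12\rho^2+O(1)$, and $m$ is bounded uniformly in $\epsilon$. So (3.6)--(3.8) give $\iint y^{-1/2}(|v_x|^2+\rho^2)\lesssim U^2$. Let $\epsilon\to0$ and repeat the argument at $x=L$ to obtain (3.9).

\medskip\noindent{\bf Proof of (3.10) and (3.11).}

Take
\[
m(x,t)=\int_0^x\rho(y,t)\,dy-\frac xL\,\MM(t).
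\]
This weight vanishes at both ends, and $|m|\lesssim Y$. By (3.3) and (3.7),
\[
m_x=\rho-\MM/L,\qquad m_t=-2p+e,\qquad \|e\|_\infty\lesssim Y^{3/2}.
\]
Since $\rho|v_x|^2-p^2=\frac14\rho_x^2$, identity (3.6) becomes
\begin{align*}
\frac d{dt}\int mp=\int(\rho_x^2+\rho^3)
&+\int\big\{ep+\rho\re(\bar vF)+2m\re(\bar v_xF)\big\}\\
&-\frac\MM L\int\big(2|v_x|^2+\rho^2+\re(\bar vF)\big).
\end{align*}
By (3.7), the last two terms are $O(Y^3)$, and $\int mp=O(Y^{5/2})$. This proves (3.10).

Now let $\zeta=z^h$, and apply (3.4) to $\zeta$ with the same weight:
\begin{align*}
\frac d{dt}\int mp_\zeta=2\int\rho|\zeta_x|^2
&+\int\big(\tfrac12\rho_x\,\partial_x\rho_\zeta-2pp_\zeta\big)+\int ep_\zeta\\
&-\frac{2\MM}L\int|\zeta_x|^2+\frac\MM{2L}\big[\partial_x\rho_\zeta\big]_0^L .
\end{align*}
Integrate over $I$, and denote the left side of (3.11) by $W^2$. The integrand of the second term is $O(|v\zeta_x||v_x||\zeta|)$, so by (2.8) this term contributes $O(WY^{1/4})$. By (2.7) and (2.8), the third term contributes $O(Y^{3/2-3/4})$ and the last two contribute $O(Y)$. Finally, $|\int mp_\zeta|\lesssim Y\|\zeta\|_\infty\|\zeta_x\|_1\lesssim Y$. Hence $W^2\lesssim Y+WY^{1/4}$, which proves (3.11).

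\medskip\noindent{\bf Proof of (ii).}

The function $G=|q|^2q-|z|^2z-|v|^2v$ vanishes at both ends, and
\[
|G_x|\lesssim(1+|v|)|v_x|+(1+|v|^2)|z_x|.
\]
Hence $|\int G\bar z_t|=|\int G_x\bar z_x|\lesssim Y^{5/3}$. For $t\in I$, identity (3.5) therefore gives
\[
\E(t)-\E(t_0)=4\big(J[z^e]+J[z^l]+J[z^h]\big)+O(Y^{5/3}), \tag{3.12}
\]
where, for a smooth linear solution $\zeta$,
\[
J[\zeta]=\int_{t_0}^t\re\int\rho v\,\bar\zeta_t\;d\tau=-\int_{t_0}^t\im\int(\rho v)_x\,\bar\zeta_x\;d\tau .
\]

\emph{The boundary layer.} By (2.5) and (3.9),
\[
|J[z^e]|\lesssim\iint w\,\rho|v_x|\lesssim U^2. \tag{3.13}
\]

\emph{The slow waves.} Let $\zeta=z^l$. We have $2\rho v=iv_t+v_{xx}-F$. Since $\zeta_t$ solves the linear equation,
\[
\int(iv_t+v_{xx})\bar\zeta_t=-\frac d{dt}\int v_x\bar\zeta_x+\big[v_x\bar\zeta_t\big]_0^L .
\]
Using (2.6), (3.7) and (3.8), we find
\[
|J[z^l]|\lesssim Y\log(2Y)+UY+\sqrt\delta\,Y^2. \tag{3.14}
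\]

\emph{The fast waves.} Let $\zeta=z^h$. Since $(\rho v)_x=(\frac32\rho_x+ip)v$,
\[
\frac d{dt}J[\zeta]=-\int\big\{\tfrac32\rho_x\im(v\bar\zeta_x)+p\re(v\bar\zeta_x)\big\}.
\]
We have no analogue of (3.10) for $p$, so we remove the second term by a correction. The equations for $v$ and $\zeta$ give
\[
\partial_t\re(v\bar\zeta)=-\partial_x\im(v_x\bar\zeta-v\bar\zeta_x)+\im(N\bar\zeta).
\]
Together with (3.3), this yields
\[
\frac d{dt}\int\rho\re(v\bar\zeta)=\int\big\{\rho_x\im(v_x\bar\zeta-v\bar\zeta_x)+2p\re(v_x\bar\zeta+v\bar\zeta_x)+O(\rho|N||\zeta|)\big\}.
\]
By (3.7), $\int(|v||v_x|^2+\rho|N|)\lesssim Y^{8/3}$. Therefore
\[
\frac d{dt}\Big(J[\zeta]+\frac12\int\rho\re(v\bar\zeta)\Big)=-2\int\rho_x\im(v\bar\zeta_x)+O\big(Y^{8/3}\|\zeta\|_\infty\big).
\]
The correction is $O(Y^{3/2})$. After integration in time, the first term on the right is $O(UY)$ by (3.10) and (3.11). The second is $O(Y^{8/3-3/4})$ by (2.8). Thus
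\[
|J[z^h]|\lesssim UY+Y^{23/12}. \tag{3.15}
\]

We have $\E=\|v_x\|_2^2+\|v\|_4^4+O(Y^{3/2})$ and $U^2+UY\lesssim\sqrt\delta\,Y^2+Y^{7/4}$. Put $Y_0^2=1+\|v_x(t_0)\|_2^2+\|v(t_0)\|_4^4$. Taking the supremum over $t\in I$ in (3.12) and using (3.13)--(3.15), we obtain
\[
Y^2\le Y_0^2+C\big(\sqrt\delta\,Y^2+Y^{23/12}\big),\qquad C=C(L,Z).
\]
Choose $\delta$ so that $C\sqrt\delta\le1/4$. Young's inequality then gives $Y^2\le2Y_0^2+C'(L,Z)$. Since $\delta$ does not depend on $v$, at most $1+T/\delta$ applications of this inequality give the required bound. This proves (ii).

\medskip\noindent{\bf Proof of (iii).}

Let $\lambda=-1$, and suppose that $\|v\|_2\le K$ on the interval of existence. Then $\|v\|_\infty^2\le2K\|v_x\|_2$, and so $\|v_x\|_2^2\le2\E+C$, where constants now depend on $K$ as well. For band limited $z$, integration by parts in (3.5) gives
\[
|\E'|\le C(1+\|v\|_\infty^2)(1+\|v_x\|_2)\le C(1+\|v_x\|_2^2).
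\]
For general $z$, (3.2) and a continuity argument show that $v^\epsilon$ exists for small $\epsilon$, and tends to $v$, on each compact interval of existence of $v$. So the integrated form of this inequality holds for $v$. Gronwall's inequality bounds $\|v_x\|_2$, and the solution continues to $t=T$. \hfill{\bf QED}

\section{A Riemann--Hilbert Formulation Without Assumptions on the Zeros}

In this section $\lambda=\pm1$, and $q\in X_T$ solves (1.1) with $g_0,f_0\in H^r(0,T)$ for some $r>1/2$. We may assume that $r\le3/4$. As above, $q^\epsilon=z^\epsilon+v^\epsilon$ is defined for small $\epsilon$ and tends to $q$ in $X_T$.

\subsection{The Neumann Values}

{\bf Proposition 4.1.} {\it The functions $q^\epsilon_x(0,\cdot)$ and $q^\epsilon_x(L,\cdot)$ converge in $L^2(0,T)$. Their limits are given, in the sense of distributions, by}
\begin{align*}
Lg_1&=f_0-g_0+i\frac d{dt}\int(L-x)q-2\lambda\int(L-x)|q|^2q,\\
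Lf_1&=f_0-g_0-i\frac d{dt}\int xq+2\lambda\int x|q|^2q. \tag{4.1}
\end{align*}

\noindent{\bf Proof.}
The Dirichlet values of the extension in Section 2.2 are continuous, and they lie in $H^r$ on each of $(-\infty,0)$, $(0,T)$ and $(T,\infty)$. Hence they lie in $H^r(\R)\subset H^{1/2}(\R)$. By (2.3) and (2.4), $\hat z_x(0,\cdot)$ and $\hat z_x(L,\cdot)$ belong to $L^2(\R)$. So the Neumann values of $z^\epsilon$ converge in $L^2$.

For $u=v^\epsilon-v^{\epsilon'}$, multiply (3.4) by $x-L/2$ and integrate. Both $u$ and its source tend to zero in $X_T$, so the Neumann values of $v^\epsilon$ form a Cauchy family in $L^2(0,T)$. Formulae (4.1) hold for $q^\epsilon$ by integration by parts, and they pass to the limit. \hfill{\bf QED}

\subsection{The Spectral Functions}

We use the Lax pair and the notation of \cite{FI}:
\begin{gather*}
\mu_x+ik[\sigma_3,\mu]=Q\mu,\qquad \mu_t+2ik^2[\sigma_3,\mu]=\tilde Q\mu, \tag{4.2}\\
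Q=\begin{pmatrix}0&q\\ \lambda\bar q&0\end{pmatrix},\qquad
\tilde Q=2kQ-iQ_x\sigma_3-i\lambda|q|^2\sigma_3,\qquad \sigma_3=\mathrm{diag}(1,-1).
\end{gather*}
Write $e^{\hat\sigma_3}C=e^{\sigma_3}Ce^{-\sigma_3}$, $\theta=kx+2k^2t$, and $f^*(k)=\overline{f(\bar k)}$.

Let $\mu_1,\dots,\mu_4$ equal the identity at $(0,T)$, $(0,0)$, $(L,0)$, $(L,T)$, respectively. Each is obtained by solving the $t$-part along the side containing its corner, and then the $x$-part. Only $q$, $g_1$ and $f_1$ enter this construction. So the $\mu_j$ are entire in $k$, have unit determinant, and are the limits of the corresponding functions for $q^\epsilon$.

Define the spectral functions by
\[
s=\mu_3(0,0)=\begin{pmatrix}a^*&b\\ \lambda b^*&a\end{pmatrix},\qquad
S=\mu_1(0,0)=\begin{pmatrix}A^*&B\\ \lambda B^*&A\end{pmatrix},
\]
\[
S_L=\mu_4(L,0),\qquad
s\,e^{ikL\hat\sigma_3}S_L=\begin{pmatrix}\alpha^*&\beta\\ \lambda\beta^*&\alpha\end{pmatrix},\qquad d=aA^*-\lambda bB^*.
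\]
The matrices $s$, $S$, $S_L$ depend only on $q_0$, $\{g_0,g_1\}$, $\{f_0,f_1\}$, respectively. Since $q^\epsilon\in L^\infty H^2$ and $q^\epsilon_t\in L^\infty L^2$, the two equations (4.2) are compatible for $q^\epsilon$. Passing to the limit, we obtain
\[
\mu_3=\mu_2e^{-i\theta\hat\sigma_3}s,\qquad \mu_1=\mu_2e^{-i\theta\hat\sigma_3}S,\qquad
\mu_4=\mu_2e^{-i\theta\hat\sigma_3}\big(s\,e^{ikL\hat\sigma_3}S_L\big). \tag{4.3}
\]
At $(x,t)=(0,T)$ these relations give the global relation
\[
A\beta-B\alpha=-e^{4ik^2T}\int_0^Le^{2iky}q(y,T)\,(\mu_4)_{22}(y,T,k)\,dy,\qquad k\in\mathbb C. \tag{4.4}
\]

Let $D_j$ be the closed $j$-th quadrant, and let $[\mu]_j$ be the $j$-th column of $\mu$.

\medskip\noindent{\bf Proposition 4.2.} {\it As $k\to\infty$ in $D_1,D_2,D_3,D_4$, respectively, the matrices
\[
([\mu_2]_1,[\mu_4]_2),\qquad([\mu_1]_1,[\mu_3]_2),\qquad([\mu_3]_1,[\mu_1]_2),\qquad([\mu_4]_1,[\mu_2]_2)
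\]
tend to the identity, uniformly in $(x,t)$.}

\medskip\noindent{\bf Proof.}
Consider the $t$-part on the side $x=0$; the other side is treated in the same way. Mollify $g_0$ at scale $|k|^{-2}$, and let $P$ be the matrix $Q$ formed from the result. Then $P$ is bounded, and
\[
\|P-Q\|_{L^2(0,T)}\le C|k|^{-2r},\qquad \|P_t\|_{L^2(0,T)}\le C|k|^{2-2r}.
\]
Substitute $\mu=(I+\sigma_3P/(2ik))\nu$. The term $2kQ$ becomes $2k(Q-P)$. The new diagonal term $-iQ\sigma_3P$ cancels $-i\lambda|g_0|^2\sigma_3$, up to a bounded multiple of $P-Q$. Thus
\[
\nu_t+2ik^2[\sigma_3,\nu]=(-iQ_x\sigma_3+E)\nu,\qquad \|E\|_{L^1(0,T)}\le C|k|^{1-2r}\to0 .
\]

Take the second column, normalized at $t_*$. In the stated quadrant, $|e^{4ik^2(\tau-t)}|\le1$ for $\tau$ between $t_*$ and $t$. So the column is bounded, by Gronwall's inequality, and
\[
\nu_{12}=i\int_{t_*}^te^{4ik^2(\tau-t)}g_1\nu_{22}\,d\tau+o(1),\qquad
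\nu_{22}=1-i\lambda\int_{t_*}^t\bar g_1\nu_{12}\,d\tau+o(1).
\]
The derivative of $\nu_{22}$ is bounded in $L^1(0,T)$. Approximating $g_1$ in $L^1$ by a smooth function and integrating by parts, we find that $\nu_{12}\to0$ uniformly. Hence $\nu_{22}\to1$ uniformly.

The same argument applies to the $x$-part, with $q$ in place of $g_1$ and with the bounded kernel $e^{2ik(y-x)}$. It is uniform in $t$ because $q\in X_T$. The first columns are symmetric. \hfill{\bf QED}

\subsection{The Riemann--Hilbert Problem}

By (4.3), the first two matrices in Proposition 4.2 have determinants $\alpha$ and $d$. We can therefore choose $R$ so that, for $|k|\ge R$, $\alpha\ne0$ in $D_1$ and $d\ne0$ in $D_2$. Let $\Omega_0=\{|k|\le R\}$ and $\Omega_j=D_j\cap\{|k|\ge R\}$. Put $C_0=I$ and
\[
C_1=\begin{pmatrix}1/\alpha&\beta\\0&\alpha\end{pmatrix},\qquad
C_2=\begin{pmatrix}A^*/d&b\\ \lambda B^*/d&a\end{pmatrix},
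\]
\[
C_3=\begin{pmatrix}a^*&B/d^*\\ \lambda b^*&A/d^*\end{pmatrix},\qquad
C_4=\begin{pmatrix}\alpha^*&0\\ \lambda\beta^*&1/\alpha^*\end{pmatrix}.
\]

\noindent{\bf Theorem 4.1.} {\it Let $q\in X_T$ solve (1.1) with $g_0,f_0\in H^r(0,T)$, $r>1/2$. For every $(x,t)\in[0,L]\times[0,T]$, the following RH problem has exactly one solution:
\begin{itemize}
\item for $j=0,\dots,4$, the matrix $M_j$ is continuous on $\Omega_j$ and analytic in its interior;
\item $M_l=M_j\,e^{-i\theta\hat\sigma_3}(C_j^{-1}C_l)$ on $\Omega_j\cap\Omega_l$;
\item $M_j\to I$ as $k\to\infty$ in $\Omega_j$, $j=1,\dots,4$.
\end{itemize}
For $0\le x<L$, and with the limit taken along $\arg k=\pi/4$,}
\[
q(x,t)=2i\lim_{k\to\infty}k\,(M_1(x,t,k))_{12}. \tag{4.5}
\]

\noindent{\bf Proof.}
Set $M_j=\mu_2e^{-i\theta\hat\sigma_3}C_j$. These matrices have unit determinant and satisfy the first two conditions. By (4.3), $M_1,\dots,M_4$ are the matrices of Proposition 4.2, with one column divided by the determinant. So the third condition holds.

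If $\tilde M$ is another solution, the products $\tilde M_jM_j^{-1}$ agree on the common boundaries. They define an entire function which tends to $I$, so $\tilde M=M$.

Finally, $(M_1)_{12}=(\mu_4)_{12}$, and
\[
(\mu_4)_{12}(x,t)=e^{2ik(L-x)}(\mu_4)_{12}(L,t)-\int_x^Le^{2ik(y-x)}q(y,t)\,(\mu_4)_{22}(y,t)\,dy .
\]
On the ray $\arg k=\pi/4$ the first term is exponentially small. Since $q$ is continuous and $(\mu_4)_{22}\to1$ uniformly, the second term gives (4.5). \hfill{\bf QED}

\section{The Analysis of the Solvability Condition}

Fix $T$, $g_0$ and $f_0$. Let $\NN$ be the set of $L>0$ for which (1.3) fails. This set depends neither on $q_0$ nor on $\lambda$. If $g_0,f_0\in H^1(0,T)$, it is empty, by Bessel's inequality.

\medskip\noindent{\bf Theorem 5.1.} {\it
\begin{itemize}
\item[(i)] If $g_0,f_0\in H^r(0,T)$ and $3/4\le r<1$, then $\NN$ has zero Hausdorff measure in dimension $5/2-2r$. In particular, it has zero Lebesgue measure.
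\item[(ii)] For each such $r$ there is $g_0\in H^r(0,T)$ for which, with $f_0=0$, the Hausdorff dimension of $\NN$ equals $5/2-2r$.
\item[(iii)] There is a continuous $g_0$, belonging to $H^r(0,T)$ for every $r<3/4$, for which, with $f_0=0$, $\NN=(0,\infty)$.
\end{itemize}}

By Theorem 3.1, there is no solution in $X_T$ when $L\in\NN$. When $L\notin\NN$ and $\lambda=1$, there is one for every compatible $q_0\in H^1(0,L)$.

The proof uses the following three results.
\begin{itemize}
\item \emph{The weighted Carleson--Hunt theorem} \cite{HY,GMS}. Let $\varpi$ be an $A_2$ weight on $\R$, for instance $(1+|\omega|)^{-c}$ with $0\le c<1$. For $u\in C_c^\infty(\R)$,
\[
\int_\R\sup_{t'<t}\Big|\int_{t'}^te^{i\omega\tau}u\,d\tau\Big|^2\varpi\,d\omega\le C\int_\R\Big|\int_\R e^{i\omega\tau}u\,d\tau\Big|^2\varpi\,d\omega .
\]
\item \emph{Frostman's lemma} \cite[Theorem 8.8]{Mat}. A Borel subset of $\R$ of positive $\gamma$-dimensional Hausdorff measure contains the compact support of a probability measure $\nu$ such that $\nu(J)\le C|J|^\gamma$ for all intervals $J$.
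\item \emph{The mass transference principle} \cite{BV}. Consider a sequence of intervals with radii $r_i\to0$, and let $0<\gamma<1$. Suppose that every point of some nondegenerate interval lies in infinitely many of the concentric intervals with radii $r_i^\gamma$. Then the points lying in infinitely many of the original intervals form a set of dimension at least $\gamma$.
\end{itemize}

\noindent{\bf Proof of (i).}

For $h\in H^r(0,T)$ put
\[
\Theta_h(\omega)=\sup_{0\le t\le T}\Big|\int_0^te^{i\omega\tau}dh(\tau)\Big|.
\]
This is a continuous function of $\omega$. Extend $h$ to a compactly supported element of $H^r(\R)$. If $h$ is smooth, the weighted Carleson--Hunt theorem with $u=h'$ gives
\[
\int_\R\Theta_h(\omega)^2(1+|\omega|)^{2r-2}d\omega\le C\|h\|_{H^r}^2. \tag{5.1}
\]
Convergence in $H^r$ implies uniform convergence, so (5.1) extends to all $h\in H^r$ by Fatou's lemma.

Differentiation of the integral in $\omega$ replaces $h$ by $ih_1$, where $h_1(t)=\int_0^t\tau\,dh$ also lies in $H^r(0,T)$. Hence
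\[
\sup_{[j,j+1]}\Theta_h^2\le2\int_j^{j+1}\big(\Theta_h^2+\Theta_{h_1}^2\big)d\omega .
\]
Put $\Theta=\Theta_{g_0}+\Theta_{f_0}$ and $\Theta_j=\sup_{[j,j+1]}\Theta$. It follows that
\[
\sum_{j\ge1}j^{2r-2}\,\Theta_j^2<\infty. \tag{5.2}
\]

Each $\Gamma_n$ is continuous, and $|\Gamma_n(t)|\le\Theta(k_n^2)$. So $\NN$ is contained in the Borel set
\[
\NN'=\Big\{L>0:\ \sum_n\Theta(n^2\pi^2/L^2)^2=\infty\Big\}.
\]
Suppose that $\NN'$ has positive measure in dimension $\gamma=5/2-2r$, and let $\nu$ be the measure given by Frostman's lemma. For $L$ in the support of $\nu$, the relation $k_n^2\in[j,j+1]$ forces $n\le C\sqrt j$. For each such $n$, it confines $L$ to an interval of length at most $C/j$. Hence
\[
\int\sum_{n:\,k_n\ge1}\Theta(k_n^2)^2\,d\nu(L)\le C\sum_{j\ge1}j^{1/2-\gamma}\,\Theta_j^2 .
\]
Since $1/2-\gamma=2r-2$, the right side is finite by (5.2). But the integrand on the left is infinite on the support of $\nu$. This contradiction proves (i).

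\medskip\noindent{\bf Proof of (ii) and (iii).}

Choose $\chi\in C_c^\infty(-T/2,T/2)$ and $0<c\le1$ such that $\hat\chi(\omega)=\int_\R e^{i\omega t}\chi\,dt$ is nonnegative, and is at least $1$ on $[-c,c]$. Let $R_j=2^j$. Given spacings $\Delta_j\ge c$, put
\[
\Sigma_j=\Delta_j\mathbb Z\cap[R_j^2,(R_j+j)^2],\qquad
u_j(t)=R_j^{-2}\,\chi(t-T/2)\sum_{\omega\in\Sigma_j}e^{-i\omega(t-T/2)} .
\]
The sums $\sum_{\omega\in\Sigma_j}\hat\chi(\cdot-\omega)$ are uniformly bounded, so
\[
\|u_j\|_{H^r}^2\le CR_j^{4r-4}\,\#\Sigma_j\le CR_j^{4r-4}\big(1+jR_j/\Delta_j\big). \tag{5.3}
\]
We take $g_0=\sum_ju_j$ and $f_0=0$. In both cases below, this series converges in some $H^r$ with $r>1/2$, and hence uniformly. Then
\[
\Gamma_n(T)=-ik_n^2\,e^{ik_n^2T/2}\sum_jR_j^{-2}\sum_{\omega\in\Sigma_j}\hat\chi(k_n^2-\omega),
\]
and all terms of the double sum are nonnegative. If $k_n^2$ is within $c$ of $\Sigma_j$, then $|\Gamma_n(T)|\ge1/2$. Consequently $L\in\NN$ whenever, for infinitely many $j$, some $k_n^2$ is within $c$ of $\Sigma_j$.

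For (iii), take $\Delta_j=c$. By (5.3), the series converges in $H^r$ for every $r<3/4$. For any $L$ and all large $j$, some $k_n$ lies in $[R_j,R_j+j]$, and its square is within $c$ of $\Sigma_j$. So $L\in\NN$.

For (ii), take $\Delta_j=j^5R_j^{4r-3}$. By (5.3), $\|u_j\|_{H^r}\le C(R_j^{2r-2}+j^{-2})$, so $g_0\in H^r$. For each $j$, consider the intervals of radius $c'R_j^{-2}$ centred at the points
\[
n\pi/\sqrt\omega\in[1/2,3],\qquad n\ge1,\quad\omega\in\Sigma_j .
\]
If $c'$ is small, every $L$ in such an interval satisfies $|k_n^2-\omega|\le c$. There are finitely many intervals for each $j$, so a point lying in infinitely many of them belongs to $\NN$.

Now let $L\in[1,2]$ and let $j$ be large. Choose $n$ with $k_n\in[R_j,R_j+\pi]$, and then $\omega\in\Sigma_j$ with $|k_n^2-\omega|\le\Delta_j$. The distance from $L$ to $n\pi/\sqrt\omega$ is at most $C\Delta_jR_j^{-2}=Cj^5R_j^{4r-5}$. If $\gamma<5/2-2r$, this is less than $(c'R_j^{-2})^\gamma$ for large $j$. The mass transference principle gives $\dim\NN\ge\gamma$. Together with (i), this proves (ii). \hfill{\bf QED}

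\section{Conclusions}

Our results for problem (1.1) are as follows.

(i) In the defocusing case, a finite energy solution exists on $[0,T]$ if and only if the linear condition (1.3) holds. No weaker hypothesis on the data is possible in this class of solutions.

(ii) If in addition $g_0,f_0\in H^r$ with $r>1/2$, the Neumann values are obtained on all of $[0,T]$ from equations (3.1) and (4.1). They satisfy the global relation, and $q$ is given by the RH problem of Theorem 4.1.

(iii) For Dirichlet data in $H^{3/4}$, all of this applies for almost every $L$. Theorem 5.1 gives the sharp size of the exceptional set.

Two limitations should be stated. In the focusing case we have not bounded the mass, so global existence for large data is not proved here. Also, we construct the Neumann values through (3.1), and not through the nonlinear integral equations of \cite{FI}, which were corrected and developed by Lenells and Fokas \cite{LF}. We make no claim about those equations for rough data.

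The closest earlier existence theory is that of Bona, Sun and Zhang \cite{BSZ}. For solutions in $H^\sigma(0,L)$ they take Dirichlet data in $H^{(\sigma+1)/2}$, and they give a linear example showing that this exponent is optimal for a fixed length. On the half-line the natural exponent is $(2\sigma+1)/4$; see Holmer \cite{Hol}. At $\sigma=1$ these exponents are $1$ and $3/4$. Theorem 5.1 shows that, for given data, the difference between them is due to a null set of lengths. The global $H^1$ results on the half-line in \cite{BSZ}, and on the half-space by Fan, Li and Liu \cite{FLL}, also use boundary data in $H^1$. The latter authors subtract the linear solution to obtain $L^2$ bounds, for nonlinearities which in one dimension are at most quadratic.

Several ingredients of the proofs are known. The control of the Neumann values by the momentum identity, as in (3.8), is used in \cite{SB,BSZ}. Estimates (3.10) and (3.11) adapt the bilinear virial identities of Planchon and Vega \cite{PV} and the correlation estimates of Colliander, Grillakis and Tzirakis \cite{CGT}. Estimate (2.8) is a short-time dispersive estimate of the type used in \cite{BGT}. The eigenfunctions and the algebraic relations of Section 4 are those of \cite{FI}. The use of an entire eigenfunction in a large disc, which removes the poles, follows Zhou \cite{Zh} and Bilman and Miller \cite{BM}. Maximal estimates for partial Fourier integrals were used to treat almost every value of a spectral parameter by Christ and Kiselev \cite{CK}.

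\end{document}
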